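\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\ch}{\operatorname{ch}}

\title[Infinite $n$-torsion in Chow groups of zero-cycles]{Infinite $n$-torsion in Chow groups of zero-cycles over complete discretely valued fields}
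\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct threefolds with good reduction whose Chow group of zero-cycles has infinite $n$-torsion for every $n>1$ invertible in the residue field. The construction works over $\C((t))$, over $\R((t))$, and over every higher local field of characteristic zero and dimension at least two whose residue field has characteristic different from $2$. So the finiteness conjecture for the $n$-torsion of $CH_0$ over $p$-adic fields does not extend to these fields. We also obtain threefolds in odd characteristic whose Chow groups are infinite modulo every prime other than the characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Let $\O_K$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ of characteristic zero and residue field $k$. The letter $n$ denotes a positive integer and $\ell$ a prime, both invertible in $k$. For $X$ smooth and projective over $\O_K$ we write $X_K$ and $X_0$ for the two fibres.

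By \cite{SS} for $k$ finite or separably closed, and by \cite[Thm. 1.1]{KEW} for all perfect $k$, restriction gives an isomorphism
\begin{equation}\label{kew}
CH_1(X)/n\xrightarrow{\simeq}CH_0(X_0)/n .
\end{equation}
Hence $CH_0(X_K)/n$ is finite as soon as $CH_0(X_0)/n$ is. Much less is known about the $n$-torsion. It is finite for surfaces when the Galois cohomology groups of $K$ with finite coefficients are finite, by the theorem of Merkurjev and Suslin (see \cite{CTSS}). In higher dimension there is the following conjecture (see \cite[Rem. 3.3]{Lu} and the references there).

\begin{conj}\label{conj}
If $K$ is a $p$-adic field, then $CH_0(X_K)[n]$ is finite.
\end{conj}

L\"uders \cite{Lu} observed that base change for the higher Chow group $CH^d(-,1;\Z/n)$, where $d=\dim X_0$, would reduce conjecture \ref{conj} to the finiteness of $CH_1(X_0)/n$. Two neighbouring statements are false over $p$-adic fields. The $\ell$-torsion of $CH_1$ of a fourfold can be infinite \cite{RS1}, and so can the $\ell$-primary torsion of $CH_0$ of a surface \cite{AS}. In the second example each $CH_0[\ell^e]$ is still finite. For finiteness results on other higher Chow groups over higher local fields see \cite{GKR}.

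One may ask whether conjecture \ref{conj} is a local statement, valid for all $K$ with finite Galois cohomology, as it is for surfaces. We show that it is not. Consider the following condition on a field $k$:
\begin{itemize}
\item[$(*)$] $\operatorname{char}k\neq2$, and $k$ has a subfield $k_0$ which is either complete for a non-trivial absolute value, or algebraically closed of transcendence degree at least $2$ over its prime field.
\end{itemize}

\begin{theorem}\label{mt}
Assume that $k$ satisfies $(*)$. Then there is a smooth complete intersection $X\subset\P^7_{\O_K}$ of relative dimension $3$ such that $CH_0(X_K)$ contains $(\Z/n)^r$ for all $r$ and all $n$ invertible in $k$.
\end{theorem}

\begin{corollary}\label{cormt}
Over each of the following fields $K$ there is a smooth projective threefold $X_K$ with good reduction such that $CH_0(X_K)[n]$ is infinite for all $n>1$ invertible in $k$:
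\begin{enumerate}
\item $\C((t))$ and $\R((t))$;
\item every $N$-local field of characteristic zero with $N\geq2$ and $\operatorname{char}k\neq 2$, for instance $\Q_p((t))$, or $\Q_p\{\{t\}\}$ for odd $p$;
\item $W(k)[1/p]$, for $k$ algebraically closed of odd characteristic $p$ and of transcendence degree at least $2$ over $\F_p$.
\end{enumerate}
\end{corollary}

We know of no earlier example of infinite $n$-torsion in $CH_0$ of a smooth projective variety over a field with finite Galois cohomology. For such fields dimension three is the least possible. Conjecture \ref{conj} itself is not decided here (see remark \ref{padic}). The proof also gives the following.

\begin{theorem}\label{mt2}
For every field $k$ satisfying $(*)$ there is a product $Y$ of three elliptic curves over $k$ such that $CH^2(Y)/\ell$ and $CH^2(Y_{\bar k})/\ell$ are infinite for all primes $\ell\neq\operatorname{char}k$.
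\end{theorem}

In characteristic zero, examples of this kind are due to Schoen \cite{Sc}, Rosenschon and Srinivas \cite{RS1,RS2}, Totaro \cite{To} and Diaz \cite{Di}. They rest on a theorem of Bloch and Esnault \cite{BE} which uses $p$-adic Hodge theory. We have found no examples in the literature in positive characteristic, where theorem \ref{mt2} covers for instance $\F_q((s))$ for odd $q$.

The idea of producing torsion by deforming a special fibre generically is that of Asakura and Saito \cite{AS}. In our situation Nori's connectivity theorem \cite{No2} shows that a one-cycle on $X_0$ which dies in $CH_1(X)$ has trivial Abel--Jacobi invariant. It does not show that the cycle is trivial. Therefore it is not enough to know that $CH_1(X_0)/\ell$ is infinite: we need the \emph{image of the Abel--Jacobi map} to be infinite modulo $\ell$. The main new step, key lemma \ref{keyB}, bounds the denominators in this image. It combines the Galois descent of \cite{BE} with a degeneration argument in the style of Gabber \cite{Ga} and a weight argument, and it works in any characteristic. The cycles come from plane quartics as in \cite{BST}, and we multiply them by isogenies as in \cite{No1}. The special fibre is a complete intersection of a type studied by Terasoma \cite{Te}. In section \ref{remarks} we turn to higher zero-cycles.

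\section{Main result}\label{mainresult}
From now on $k$ satisfies $(*)$. Let $\F$ be its prime field and $\bar k$ an algebraic closure. Cohomology with $\ell$-adic coefficients is continuous \'etale or Galois cohomology \cite{Ja1}.

For $c\neq\pm1$ let $E(c)$ be the smooth projective curve $v^2=u^4-2cu^2+1$. The involution $(u,v)\mapsto(u,-v)$ acts as $-1$ on its $H^1$. The substitution $x=2(v+u^2-c)$, $y=2ux$ identifies $E(c)$ with the elliptic curve
\begin{equation}\label{weier}
y^2=x(x+2c-2)(x+2c+2),\qquad j=64(c^2+3)^3/(c^2-1)^2 .
\end{equation}
Let $\lambda,\mu\in k_0$ be algebraically independent over $\F$. Put $\lambda_\pm=\lambda\pm\lambda^{-1}$, $\mu_\pm=\mu\pm\mu^{-1}$ and
$$s_1=\lambda_+/\mu_+,\quad s_2=\lambda_-/\mu_-,\quad s_3=s_2/s_1,\quad c_i=\tfrac12(s_i+s_i^{-1}),\quad E_i=E(c_i).$$
The relation $(s_1^2-s_2^2)\mu_-^2=4-4s_1^2$ shows that $s_1,s_2$ are algebraically independent. Put
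$$Y=E_1\times E_2\times E_3,\qquad \Delta(c)=c^2-2c_1c_2c+c_1^2+c_2^2-1 .$$
Let $\mathcal S$ be the set of $c\in k_0\setminus\{\pm1,c_3\}$ such that $\Delta(c)$ is a square in $k_0$ and $E(c)$ is isogenous to $E_3$ over $k_0$.

\begin{lemma}\label{param}
One can choose $\lambda,\mu$ so that $s_1,s_2$ are squares in $k_0$ and $\mathcal S$ is infinite.
\end{lemma}
\begin{proof}
If $k_0$ is algebraically closed, any choice works, since $j(E_3)$ is transcendental. Let $k_0$ be complete. Its balls are uncountable, so we can take $\mu$ as close to $\lambda$ as we like. Then the $s_i$ and $c_i$ are close to $1$, and in particular the $s_i$ are squares.

For $c=1$ the cubic (\ref{weier}) is $y^2=x^2(x+4)$, whose node has rational tangents. So for $c\ne1$ near $1$ the curve $E(c)$ is isomorphic over $k_0$ to the Tate curve $\G_m/q^{\Z}$, also when $k_0=\R$. Here $q=2^{-10}(c-1)^2+\cdots$ is an analytic function of $c$. Write $q=\phi(c)^2$, where $\phi$ is an analytic coordinate at $c=1$. The curves with parameter $c^{(N)}=\phi^{-1}(\phi(c_3)^N)$ are isogenous to $E_3$, and $c^{(N)}\to1$. As $\Delta(1)=(c_1-c_2)^2\neq0$, the element $\Delta(c^{(N)})$ is a square for large $N$.
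\end{proof}

We fix such a choice and put $F=\F(\lambda,\mu,\sqrt{s_1},\sqrt{s_2})\subset k$. Let $C$ be the hyperelliptic curve
$$y^2=f(t)=(t^2-\lambda^2)(t^2-\lambda^{-2})(t^2-\mu^2)(t^2-\mu^{-2}).$$
Consider the following three pairs of functions $(\xi,w)$ on $C$ and constants $(\alpha,\beta)$:
$$\begin{array}{c|c|c|c}
i&\xi&w&(\alpha,\beta)\\ \hline
1&t+t^{-1}&y/t^2&(\lambda_+,\mu_+)\\
2&t-t^{-1}&y/t^2&(\lambda_-,\mu_-)\\
3&(t^2-1)/(t^2+1)&4y/(\lambda_+\mu_+(t^2+1)^2)&(\lambda_-/\lambda_+,\ \mu_-/\mu_+)
\end{array}$$
In each case $w^2=(\xi^2-\alpha^2)(\xi^2-\beta^2)$ and $\alpha/\beta=s_i$. So $u=\xi/(\beta\sqrt{s_i})$ and $v=w/(\alpha\beta)$ define a map $\psi_i:C\to E_i$ of degree $2$ over $F$. It carries $y\mapsto-y$ to $v\mapsto-v$. Let $\psi=\psi_1\times\psi_2\times\psi_3:C^3\to Y$.

We need the following case of Nori's connectivity theorem \cite[Thm. 4]{No2}. Let $\mathbb T_m$ be the product of four copies of the projective space of forms of degree $m$ on $\P^7$. There is an $m_0$ such that, for $m\geq m_0$ and every smooth morphism $S\to\mathbb T_m$ of complex varieties, the induced family of complete intersections $X_S$ satisfies
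\begin{equation}\label{nori}
H^j(\P^7\times S,X_S;\Q)=0\qquad\text{for }j\leq6 .
\end{equation}
Fix an even $m\geq m_0$ invertible in $k$. Let $e_0,\dots,e_7$ be the roots of $f$, and define $X_0\subset\P^7$ by
\begin{equation}\label{X0}
\sum_{i=0}^7\frac{e_i^{\,j}}{f'(e_i)}\,x_i^m=0,\qquad j=0,1,2,3 .
\end{equation}
These equations say that $x_i^m=h(e_i)$ for a polynomial $h$ of degree at most $3$. At least five coordinates of each point are therefore non-zero. Since any four columns of the coefficient matrix are independent, $X_0$ is a smooth threefold. It is defined over $F$, and we also write $X_0$ for its base change to $k$.

\emph{We define $X\subset\P^7_{\O_K}$ by lifting the four forms (\ref{X0}) to forms all of whose coefficients are algebraically independent over $\Q$.} This is possible because $\pi\O_K$ is uncountable. Let $i:X_0\to X$ be the inclusion and $I=i_*CH_1(X_0)\subset CH_1(X)$.

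\begin{lemma}\label{torsion}
There is a surjection $CH_0(X_K)[n]\twoheadrightarrow I/n$.
\end{lemma}
\begin{proof}
The exact sequence $0\to I\to CH_1(X)\to CH_0(X_K)\to0$ gives an exact sequence $CH_0(X_K)[n]\to I/n\to CH_1(X)/n$. We show that the last map is zero. We have $i^*i_*=0$, because $X_0$ is a principal divisor. For perfect $k$ the assertion now follows from (\ref{kew}). If $k$ is imperfect of characteristic $p$, take a union of finite extensions of $\O_K$, of $p$-power degree and with uniformiser $\pi$, whose residue field is the perfect closure of $k$. This is an excellent henselian discrete valuation ring, and (\ref{kew}) holds over such rings. We conclude by taking norms.
\end{proof}

The main point is therefore the following.

\begin{proposition}\label{mainprop}
For all $\ell$ and all $e,r\geq1$, the group $(\Z/\ell^e)^r$ is a subquotient of each of $I/\ell^e$, $CH^2(Y_k)/\ell^e$ and $CH^2(Y_{\bar k})/\ell^e$.
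\end{proposition}

To prove it we relate $X_0$ to $Y$. Let $\mathfrak G\subset\operatorname{Aut}(C^3)$ be generated by the permutations of the factors and by the hyperelliptic involution applied to any two factors. The function field of $Z=C^3/\mathfrak G$ is generated by the symmetric functions of $t_1,t_2,t_3$ and by $y_1y_2y_3$. If $h=h_3\prod_j(t-t_j)$, then $\prod_ih(e_i)=h_3^8\prod_jf(t_j)$. So
$$y_1y_2y_3=h_3^{-4}\prod_ix_i^{m/2}$$
defines a dominant rational map $X_0\dashrightarrow Z$, of degree $\nu$ say. Choose dense opens $X_0^\circ\subset X_0$ and $Z^\circ\subset Z$ such that $X_0^\circ\to Z^\circ$ is finite \'etale and $C^3\to Z$ is \'etale over $Z^\circ$. Let $\Gamma\in CH^3(X_0\times Y)$ be the push-forward under $1\times\psi$ of the closure of $X_0^\circ\times_ZC^3$.

Let $\iota_j$ be the involution $v\mapsto-v$ on the $j$-th factor of $Y$. If $\zeta^{m/2}=-1$, the linear automorphism $\tau:x_0\mapsto\zeta x_0$ of $X_0$ changes the sign of $y_1y_2y_3$. Hence
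\begin{equation}\label{tau}
\Gamma\circ\tau=\iota_1\circ\Gamma .
\end{equation}

Fix $\ell$. Below, $L$ denotes a finitely generated extension of $F$ inside $\bar k$, and $G_L$ its absolute Galois group. Put
$$T=\Big(\bigotimes_{j=1}^3H^1(E_{j,\bar k},\Z_\ell)\Big)(2),\qquad V=T\otimes\Q,\qquad P=(1-\iota_1)(1-\iota_2)(1-\iota_3).$$
Then $T$ is a K\"unneth summand of $H^3(Y_{\bar k},\Z_\ell(2))$. The operator $P$ acts on $T$ as $8$ and kills all other K\"unneth summands of the cohomology. In particular $Pz$ is homologically trivial for every $z\in CH^2(Y_L)$, and we can define
$$a_L(z)=\AJ(P^2z)=P\AJ(Pz)\in H^1(L,T).$$
Here $\AJ$ is the $\ell$-adic Abel--Jacobi map \cite[\S9]{Ja2}. It is compatible with correspondences. After tensoring with $\Q$, the class $a_L(z)$ is, up to sign, $P^2$ applied to the cycle class of $z$, under the isomorphism $P\,H^4(Y_L,\Q_\ell(2))\cong H^1(L,V)$.

For $L\subset L'$ the map $G_{L'}\to G_L$ has open image, so $H^1(L,V)\to H^1(L',V)$ is injective. In the limit we get
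$$a:CH^2(Y_{\bar k})\longrightarrow J=\bigcup_LH^1(L,V).$$
Let $\Lambda_L$ be the image of $H^1(L,T)$ in $H^1(L,V)$. Proposition \ref{mainprop} follows from three key lemmas.

\begin{keylemma}\label{keyA}
If $z\in CH_1(X_0)$ and $i_*z=0$, then $a(\Gamma_*z)=0$.
\end{keylemma}

\begin{keylemma}\label{keyB}
There is an integer $b$ such that $a(CH^2(Y_{\bar k}))\cap H^1(L,V)\subset\ell^{-b}\Lambda_L$ for all $L$.
\end{keylemma}

\begin{keylemma}\label{keyC}
The $\Q_\ell$-span of $a(\Gamma_*CH_1(X_0))$ has infinite dimension.
\end{keylemma}

In key lemmas \ref{keyA} and \ref{keyC} the cycles on $X_0$ are defined over $k$.

\begin{proof}[Proof of proposition \ref{mainprop}]
Let $A$ be one of the groups $a(\Gamma_*CH_1(X_0))$, $a(CH^2(Y_k))$ and $a(CH^2(Y_{\bar k}))$. By key lemma \ref{keyA} the first is a quotient of $I$. So it suffices to find $(\Z/\ell^e)^r$ as a subquotient of $A/\ell^e$.

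By key lemma \ref{keyC} we can choose $r$ elements of $A$ which are independent over $\Q_\ell$. Their span $W$ lies in some $H^1(L,V)$. The group $H^1(L,T)=\varprojlim H^1(L,T/\ell^j)$ is $\ell$-adically separated and has finite torsion. Hence $\Lambda_L$ contains no $\Q_\ell$-line, and $W\cap\Lambda_L$ is a finitely generated $\Z_\ell$-module. By key lemma \ref{keyB}, the $\Z_\ell$-span of $A\cap W$ is thus free of rank $r$. So $(A\cap W)/\ell^e$ surjects onto $(\Z/\ell^e)^r$. It also injects into $A/\ell^e$, since $A/(A\cap W)$ is torsion-free.
\end{proof}

We prove the key lemmas in turn.

\begin{proof}[Proof of key lemma \ref{keyA}]
As $i_*z=0$, the class $i_*[\O_z]\in K_0(X)$ is a combination of classes of closed points, and these points lie on $X_0$. Subtracting them, we get $\kappa\in K_0(X_0)$ with $\ch_2(\kappa)=z$ in $CH^2(X_0)_\Q$ and $i_*\kappa=0$.

Next we spread out. The ring $\O_K$ is a filtered colimit of regular domains $R$, of finite type over $\Q$ or over $\Z_{(p)}$, which contain an element $\pi$ such that $D=\Spec R/\pi$ is smooth and connected over $\F$ and $R[1/\pi]$ is a $\Q$-algebra. In equal characteristic this is N\'eron--Popescu desingularisation \cite[Tag 07GC]{St} for $\Q[\pi]\to\O_K$. In mixed characteristic we apply the same theorem to a Cohen ring in $\O_K$ over $\Z_{(p)}$, and descend the Eisenstein polynomial of $\pi$.

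The functor $K_0$ commutes with filtered colimits. The map $i_*$ commutes with the transition maps, because $\pi$ is a non-zero-divisor in each ring. So for $R$ large we have:
\begin{itemize}
\item $X$ descends to a smooth complete intersection $X_R$;
\item $D$ maps to the spectrum of a finitely generated subring of $F$ over which $X_0$, $Y$ and $\Gamma$ spread out, and $X_D$ is the pull-back of $X_0$;
\item $\kappa$ descends to $\kappa_D\in K_0(X_D)$, and $i_*\kappa_D=0$ in $K_0(X_R)$.
\end{itemize}
Put $\theta=\ch_2(\kappa_D)\in H^4(X_D,\Q_\ell(2))$. The normal bundle of $X_D$ in $X_R$ is trivial. Hence the Riemann--Roch formula for closed immersions of regular schemes in $\ell$-adic cohomology \cite{De} gives $i_*\theta=0$ in $H^6(X_R,\Q_\ell(3))$.

By the choice of $X$, the map $\Spec R[1/\pi]\to\mathbb T_{m,\Q}$ is dominant, hence generically smooth. The closure of its non-smooth locus does not contain the generic point of the divisor $D$. So there is an open $S'\subset\Spec R$ such that $D'=D\cap S'$ is dense in $D$ and $S=S'\setminus D'$ is smooth over $\mathbb T_{m,\Q}$. By absolute purity \cite{Fu} there is a commutative diagram with exact lower row
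$$\begin{array}{ccccc}
H^5(\P^7_S,\Q_\ell(3))&\xrightarrow{\ \partial\ }&H^4(\P^7_{D'},\Q_\ell(2))&&\\
\downarrow&&\downarrow&&\\
H^5(X_S,\Q_\ell(3))&\xrightarrow{\ \partial\ }&H^4(X_{D'},\Q_\ell(2))&\xrightarrow{\ i_*\ }&H^6(X_{S'},\Q_\ell(3)).
\end{array}$$
By (\ref{nori}), the comparison theorem and the Hochschild--Serre spectral sequence over $\Q$, the group $H^6(\P^7_S,X_S;\Q_\ell(3))$ vanishes. So the left vertical map is surjective, and $\theta|_{D'}$ is the restriction of a class on $\P^7_{D'}$.

It follows that $\theta$ is $\tau$-invariant over the function field of $D$ with $\zeta$ adjoined. By (\ref{tau}) and $P\iota_1=-P$, the class $P^2\Gamma_*\theta\in H^1(D,V)$ vanishes over that field. The Galois group of that field has open image in $\pi_1(D)$, so the class vanishes on $D$. Pulling it back to a large enough finitely generated subfield of $k$ gives $a(\Gamma_*z)=0$.
\end{proof}

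For the other two key lemmas we need some facts about $V$.

\begin{lemma}\label{irred}
For every $L$, the representation $V$ of $G_L$ is irreducible. The representations $H^1(E_{j,\bar k},\Q_\ell)$ are irreducible and pairwise non-isomorphic.
\end{lemma}
\begin{proof}
Let $\mathbf G\subset GL_2^3$ be the Zariski closure of the image of $G_L$. As $j(E_j)$ is transcendental, each projection of $\mathbf G$ contains $SL_2$ \cite{Ig}. At the generic point of the divisor $s_j=1$ in the $(s_1,s_2)$-plane, $E_j$ has multiplicative reduction and the other two curves have good reduction. So the intersection of $\mathbf G$ with the $j$-th factor contains a non-trivial unipotent element. This intersection is normalised by $SL_2$, and therefore $\mathbf G\supset SL_2^3$.
\end{proof}

\begin{lemma}\label{rho}
There is a surjection $\rho:T\to\Z_\ell(-1)$ with the following property. For every $L$ and every dense open $U\subset Y_L$, it factors through a map
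$$\rho_U:H^3(U_{\bar L},\Z_\ell(2))\to\Z_\ell(-1)$$
such that $\rho_U\otimes\Q$ vanishes on the $G_L$-invariants.
\end{lemma}
\begin{proof}
Take the order of vanishing at $(s_1,s_2)=(1,1)$ on $\F(s_1,s_2)$ and extend it to a valuation $w$ of $\bar F$. All three curves (\ref{weier}) reduce to $y^2=x^2(x+4)$. So the product $\mathcal Y$ of the smooth loci of their Weierstrass models is a semi-abelian scheme whose special fibre is a split torus $\G_m^3$. This gives subgroups $\mu_{\ell^e}\subset E_j[\ell^e]$ and surjections
$$H^1(E_{j,\bar k},\Z/\ell^e)=\operatorname{Hom}(E_j[\ell^e],\Z/\ell^e)\twoheadrightarrow\operatorname{Hom}(\mu_{\ell^e},\Z/\ell^e)=\Z/\ell^e(-1).$$
Let $\rho$ be the limit of their tensor products, twisted by $2$.

Given $L$, extend $w$ to $\bar L$ by way of the Gauss extension for a transcendence basis of $L/F$. Then $w|_L$ is discrete with finitely generated residue field. Let $\bar\kappa$ be the residue field of $\bar L$. Over the valuation ring of $\bar L$, the local ring of $\mathcal Y$ at the generic point of the special fibre is a valuation ring of $\bar L(Y)$. Its value group is divisible and its residue field is $\bar\kappa(x_1,x_2,x_3)$. So the fraction field of its henselisation has the same cohomology with coefficients $\Z/\ell^e$ as the residue field. We obtain maps
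$$H^3(U_{\bar L},\Z/\ell^e(2))\to H^3(\bar\kappa(x_1,x_2,x_3),\Z/\ell^e(2))\to\Z/\ell^e(-1),$$
the second being the iterated residue along $x_1,x_2,x_3$. Let $\rho_U$ be their limit. On the special fibre, the covering $[\ell^e]$ of $E_j$ becomes the Kummer covering of $\G_m$. Hence, with a suitable choice of sign, $\rho_U$ restricts to $\rho$ on $T$.

Finally, $\rho_U$ is equivariant for the decomposition group of $w$ in $G_L$. This group has no invariants in $\Q_\ell(-1)$, because the residue field of $w|_L$ is finitely generated.
\end{proof}

\begin{proof}[Proof of key lemma \ref{keyB}]
By lemma \ref{irred} we have $V^{G_L}=0$. So the boundary map identifies $(V/T)^{G_L}$ with the torsion of $H^1(L,T)$. Let $N\subset V/T$ be the set of all elements which correspond in this way to a torsion class $a_L(z)$, for some $L$ and some $z\in CH^2(Y_L)$. It is a subgroup, and it is stable under $G_F$.

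\begin{claim}\label{finite}
The group $N$ is finite.
\end{claim}
If $N$ were infinite, its maximal divisible subgroup would give a non-zero subrepresentation of $V$. Lemma \ref{irred} would then force $N=V/T$. So it suffices to show that $\rho(\alpha)\in\Z_\ell(-1)$ for every $\alpha\in V$ whose class lies in $N$.

Let $z$ be a cycle as in the definition of $N$, and let $U$ be the complement of the support of the cycle $P^2z$. There is a class $\gamma\in H^3(U_{\bar L},\Z_\ell(2))$ whose residue is $P^2z$. By the definition of $\AJ$, the cocycle $\sigma\mapsto\sigma\gamma-\gamma$ with values in $H^3(Y_{\bar L},\Z_\ell(2))$ represents $a_L(z)$. After changing $\gamma$ by an element of the latter group, we have $\sigma\gamma-\gamma=\sigma\alpha-\alpha$ for all $\sigma\in G_L$. Thus $\gamma-\alpha\in H^3(U_{\bar L},\Q_\ell(2))$ is invariant. By lemma \ref{rho}, $\rho(\alpha)=\rho_U(\gamma)\in\Z_\ell(-1)$. This proves the claim.

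Choose $b$ with $\ell^bN=0$. Let $z\in CH^2(Y_{\bar k})$ satisfy $a(z)\in H^1(L,V)$. We can find $L\subset L'\subset L''$ such that $z$ is defined over $L''$, the extension $L''/L'$ is finite Galois, and $L'$ is purely inseparable over a purely transcendental extension of $L$. For $\sigma\in\operatorname{Gal}(L''/L')$ the class $a_{L''}(\sigma z-z)$ is torsion, hence killed by $\ell^b$. So $\ell^ba_{L''}(z)$ is invariant. As $T^{G_{L''}}=0$, it comes from a class $\beta\in H^1(L',T)$.

The map $G_{L'}\to G_L$ is surjective. Let $G^0$ be its kernel. The image of $\beta$ in $H^1(L',V)$ comes from $L$, so $\beta|_{G^0}$ is a torsion element of $\operatorname{Hom}(G^0,T)$ and hence zero. Therefore $\beta$ comes from $H^1(L,T)$, and $\ell^ba(z)\in\Lambda_L$.
\end{proof}

\begin{proof}[Proof of key lemma \ref{keyC}]
We first reduce to cycles on $Y$. By construction,
$$\Gamma\circ{}^t\Gamma=\nu\sum_{g\in\mathfrak G}\psi\circ g\circ{}^t\psi+\varepsilon,$$
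where $\varepsilon$ is supported on the product of $Y$ with a proper closed subset of the target. The subrepresentation $P\varepsilon_*V\subset V$ vanishes on a dense open, so it lies in $\ker(\rho\otimes\Q)$. By lemma \ref{irred} it is zero. The same lemma gives $\psi_{i*}\psi_j^*=0$ on $H^1$ for $i\neq j$. So only the four elements $g$ which do not permute the factors contribute on $V$, and each contributes $\deg\psi=8$. Hence $P\Gamma_*{}^t\Gamma_*$ acts on $V$ as a non-zero scalar. For $z\in CH^2(Y_k)$, the class $a(\Gamma_*{}^t\Gamma_*P^2z)$ is then a non-zero multiple of $a(z)$. It remains to show that $a(CH^2(Y_k))$ spans a space of infinite dimension.

Let $c$ and $\delta$ satisfy $c^2\neq1$ and $\delta^2=\Delta(c)\neq0$. Put
$$M=\begin{pmatrix}1&c&c_2\\ c&1&c_1\\ c_2&c_1&1\end{pmatrix},\qquad \xi={}^t(x_1^2,x_2^2,x_3^2),\qquad\eta=M^{-1}\xi,\qquad Q={}^t\xi\,\eta .$$
Here $\det M=-\Delta(c)$. All principal minors of $M^{-1}$ are non-zero, so the plane quartic $C':Q=0$ is smooth. Completing the square in $\xi_3$ gives
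$$\xi_1^2-2c\,\xi_1\xi_2+\xi_2^2=(1-c^2)Q+\Delta(c)\,\eta_3^2 .$$
Thus $(u,v)=(x_1/x_2,\ \delta\eta_3/x_2^2)$ defines a map $C'\to E(c)$. Permuting the indices gives maps to $E_1$ and $E_2$. We regard $C'$ as a one-cycle on $E_1\times E_2\times E(c)$. Replacing $\delta$ by $-\delta$ applies $\iota_1\iota_2\iota_3$ to this cycle, and so changes the sign of $P[C']$.

For $c\in\mathcal S$ choose $\delta\in k$ and an isogeny $\varphi_c:E(c)\to E_3$ over $k$, and set
$$z_c=(1\times1\times\varphi_c)_*P[C']\in CH^2(Y_k).$$
Let $\Omega$ be the algebraic closure of $\F(s_3)$ in $\bar k$. Then $c$ and $\varphi_c$ are defined over $\Omega$, while $s_1$ is transcendental over $\Omega$. Writing $r=s_1$ and $s=s_3$, we have
\begin{equation}\label{disc}
c_1=\tfrac12(r+r^{-1}),\quad c_2=\tfrac12(rs+(rs)^{-1}),\quad \Delta(c)=\frac{(s^2-2cs+1)(s^2r^4-2csr^2+1)}{4r^2s^2}.
\end{equation}
The polynomials $s^2r^4-2csr^2+1\in\Omega[r]$, for $c\in\mathcal S$, are separable and pairwise coprime. So $\operatorname{Aut}(\bar k/\Omega(r))$ acts on the classes $a(z_c)$ through pairwise different quadratic characters. Since $\mathcal S$ is infinite, it suffices to prove that $a(z_c)\neq0$ for all $c\in\mathcal S$.

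For this we treat $r,s,c$ as variables, with $c_1,c_2,\Delta(c)$ given by (\ref{disc}). Let
$$B=\Spec\Z\big[s,c,1/\big(2\ell s(s^2-1)(c^2-1)(s^2-2cs+1)\big)\big].$$
The points $r=0,\infty,\pm1,\pm s^{-1}$ and the zeros of $s^2r^4-2csr^2+1$ form a divisor in $\P^1_B$ which is finite \'etale over $B$. Let $g:S\to B$ be the \'etale double cover $\delta^2=\Delta(c)$ of its complement. Over $S$ we have the family $E_1\times E_2\times E(c)$ and the lisse sheaf $\mathcal V$ defined in the same way as $V$. The cycle $P[C']$ gives a class $\theta\in H^1(S,\mathcal V)$.

\begin{claim}\label{johnson}
The class $\theta$ is non-zero on $S_\C$.
\end{claim}
The following computation is that of the Johnson homomorphism on a bounding pair map (compare \cite{Jo,Ha}).

Let $\sigma_j$ change the sign of $x_j$. The quotient of $C'$ by $\{1,\sigma_1,\sigma_2,\sigma_3\}$ is a conic. The covering is branched at two points on each line $\xi_j=0$, with inertia $\sigma_j$, and $C'/\sigma_j$ is the $j$-th elliptic curve. The six branch points determine the three $j$-invariants, which are algebraically independent on $S_\C$. So $S_\C$ dominates the moduli space of such configurations. Consequently some power of any pure mapping class of the six-pointed sphere is the monodromy of a loop in $S_\C$.

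Choose two disjoint discs in the sphere, each containing one branch point with inertia $\sigma_1$, one with inertia $\sigma_2$, and no other. Their preimages in $C'$ are annuli, with cores $\gamma$ and $\gamma'$. The rest of $C'$ is $\Sigma\sqcup\sigma_1\Sigma$, where $\Sigma$ has genus one, is stable under $\sigma_3$, and has one boundary circle on each annulus. The square of the Dehn twist about the boundary of either disc lifts to the square of the twist about the corresponding core. So there is a loop in $S_\C$ whose monodromy on $C'$ is $t_\gamma^Nt_{\gamma'}^{-N}$, for some $N>0$. It acts trivially on cohomology.

Let $\mathcal M$ be the mapping torus. It contains $\Sigma\times S^1$ and $\sigma_1\Sigma\times S^1$. The circles $\{\mathrm{pt}\}\times S^1$ in these two pieces differ in homology by $\pm N\gamma$. Since $\Sigma/\sigma_3$ has genus zero, there are closed one-forms $\eta_1,\eta_2$ with compact support in the interior of $\Sigma$ such that $\sigma_3^*\eta_j=-\eta_j$ and $\int\eta_1\wedge\eta_2=1$. For $j=1,2$, the class of $\omega_j=\eta_j+\sigma_j^*\eta_j$ comes from $E_j$, and the form extends to $\mathcal M$ by pull-back along the two projections. We have
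$$\omega_1\wedge\omega_2=\eta_1\wedge\eta_2-\sigma_1^*(\eta_1\wedge\eta_2),$$
so this class is Poincar\'e dual to $\pm N\gamma$. The class of $\gamma$ in $H_1(C')$ is non-zero and $\sigma_3$-invariant. So there is a class $\omega_3$ coming from $E(c)$ which does not vanish on it. Extending $\omega_3$ to $\mathcal M$, we get
$$\int_{\mathcal M}\omega_1\wedge\omega_2\wedge\omega_3\neq0 .$$
This integral does not depend on the extensions, because $\int_{C'}\omega_i\wedge\omega_j=0$ for $i\neq j$. We may thus use extensions to the families of elliptic curves over the loop which are anti-invariant under the $\iota_j$. Then eight times the integral is the pairing of their product with the class of $P[C']$ over the loop. Hence $\theta\neq0$ on $S_\C$, which proves the claim.

On a fibre of $g$ over $B_\C$, the local systems given by $E_1$ and $E_2$ are irreducible. They are not isomorphic, as the monodromy at $r=1$ shows. The third local system is constant. So $g_*\mathcal V=0$ over $B_\C$. By claim \ref{johnson} and the Leray spectral sequence, $\theta$ defines a non-zero section of $R^1g_*\mathcal V$.

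Now $B$ is regular and its generic point has characteristic zero. By Abhyankar's lemma, the push-forward of $\mathcal V$ to the complement of the \'etale divisor in $\P^1_B$ is tamely ramified along that divisor. Hence $R^1g_*\mathcal V$ is lisse and commutes with base change (\cite[Exp. XIII]{SGA1} and \cite[Th. finitude, Appendice]{SGA4h}). As $B$ is connected, $\theta$ is non-zero on \emph{every} geometric fibre of $g$.

Apply this to the point $(s_3,c)\in B(\Omega)$, for $c\in\mathcal S$. The class $\theta$ stays non-zero over the function field $\Omega(s_1,\delta)$ of the fibre and over all its finite extensions. Since $\varphi_c$ induces an isomorphism on rational cohomology, $a(z_c)\neq0$.
\end{proof}

\begin{corollary}
Theorems \ref{mt} and \ref{mt2} hold.
\end{corollary}
\begin{proof}
By lemma \ref{torsion} and proposition \ref{mainprop}, $(\Z/\ell^e)^r$ is a subquotient of $CH_0(X_K)[\ell^e]$. Being a free $\Z/\ell^e$-module, it is then isomorphic to a subgroup. The scheme $X$ does not depend on $\ell$, so theorem \ref{mt} follows. Theorem \ref{mt2} is contained in proposition \ref{mainprop}, because every field is the residue field of some $\O_K$.
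\end{proof}

\section{Remarks on higher zero-cycles}\label{remarks}
L\"uders \cite[Rem. 3.4]{Lu} asks whether $CH^d(U,i)[n]$ is finite for all $i\geq0$ when $U$ is smooth of dimension $d$ over a $p$-adic field. Over the fields considered here we can answer the corresponding question completely.

\begin{proposition}
Assume that $k$ satisfies $(*)$ and that the groups $H^j(K',\Z/\ell)$ are finite for all $j$ and all finite extensions $K'/K$. Let $d,i\geq0$. Then $CH^d(U,i)[\ell]$ is finite for all smooth $K$-varieties $U$ of dimension $d$ if and only if $d\leq i+2$.
\end{proposition}
\begin{proof}
The group $CH^d(U,i)[\ell]$ is a quotient of the motivic cohomology group $H^{2d-i-1}(U,\Z/\ell(d))$. If $d\leq i+2$, the degree is at most $d+1$. By the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{Vo}, this group then injects into \'etale cohomology, which is finite.

If $d\geq i+3$, take $U=X_K\times\G_m^i\times\P^{d-i-3}$ with $X$ as in theorem \ref{mt}. The projective bundle formula and the decomposition
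$$CH^r(W\times\G_m,j)=CH^r(W,j)\oplus CH^{r-1}(W,j-1)$$
show that $CH_0(X_K)$ is a direct summand of $CH^d(U,i)$.
\end{proof}

The hypothesis on Galois cohomology holds for all $\ell$ when $K$ is $\C((t))$, $\R((t))$ or $\Q_p((t))$.

\begin{remark}\label{padic}
Our method gives no counterexample to conjecture \ref{conj}. Over a finite field the groups $H^1(L,V)$ vanish for weight reasons, and the Bass conjecture predicts that $CH_1(X_0)/n$ is finite. Theorem \ref{mt} does show that the group $CH_1(X_0)/n$ in the reduction of \cite[Rem. 3.3]{Lu} is a real obstruction. A proof of conjecture \ref{conj} has to use more about the finite residue field than the finiteness of its Galois cohomology.
\end{remark}

\begin{remark}
We have not treated fields $K$ of positive characteristic, for which we lack an $\ell$-adic form of (\ref{nori}). Residue fields of characteristic $2$, and algebraically closed residue fields of transcendence degree at most one, are also left open.
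\end{remark}

\end{document}
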